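# Universality of Faces of the Cone of Nonnegative Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, apart from one borderline case, which convex cones are faces of the cones of nonnegative forms on a smooth real projective variety of dimension $n\ge 2$. The extreme rays of the dual of a face form a set of dimension at most $n$. We prove that every closed pointed semialgebraic cone for which this set has dimension at most $n-1$ is an exposed face in all large degrees, and that $n-1$ cannot be replaced by $n$. In particular, every pointed polyhedral cone, and the nonnegative cone of every smooth real curve, is a face of a cone of nonnegative ternary forms. No such statement holds on a curve. As an application, we show that the tangent cones of the truncated moment cone are universal in the same sense, already for measures on a square.

## 1. Introduction

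Hilbert's comparison of nonnegative forms with sums of squares [Hil] began the study of the convex cone $P_{X,2d}$ of forms of degree $2d$ that are nonnegative on a real projective variety $X$. The faces of this cone record all the ways in which a nonnegative form can vanish. They have been classified for binary forms, quadratic forms and ternary quartics [Kun, Schu]. Baldi, Blekherman and Sinn [BBS] went beyond these cases: they indexed the faces on a smooth curve by totally real divisors, and they listed all faces on elliptic normal curves. Here we take up the problem in higher dimension and ask which convex cones occur as faces.

The same question arises in analysis. The dual of $P_{X,2d}$ is the cone of truncated moment sequences of measures on $X(\mathbb R)$, and the exposed faces of $P_{X,2d}$ are its normal cones. Their shape decides in which directions a singular moment sequence can be perturbed.

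We show that there is a sharp change between dimension one and dimension two. From dimension two on, every cone that passes a dimension count with one dimension to spare is a face, on every variety.

### 1.1. Main results and related works

Let $X$ be a smooth irreducible real projective variety of dimension $n$ with a real point. For a finite set $\Gamma\subset X(\mathbb R)$, the forms in $P_{X,2d}$ that vanish on $\Gamma$ are an exposed face $F_\Gamma$.

Given a closed pointed semialgebraic cone $C\ne\{0\}$, let $\delta(C)$ be the dimension of the set of extreme rays of its dual cone, viewed as a subset of projective space. Polyhedral cones have $\delta=0$, the nonnegative cone of a curve has $\delta\le1$, and $\delta(C)\le\dim C-2$ whenever $\dim C\ge2$.

**Theorem 1** (see Theorem 5.4.1). *Let $n\ge2$, and let $C$ be a closed pointed semialgebraic cone with $\delta(C)\le n-1$. For every sufficiently large $d$ there is a finite set $\Gamma\subset X(\mathbb R)$ such that the face $F_\Gamma$ of $P_{X,2d}$ is linearly isomorphic to $C$. The set $\Gamma$ can be chosen inside any nonempty open subset of $X(\mathbb R)$.*

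Neither of the two inequalities in the hypothesis can be relaxed.

**Theorem 2** (see Section 3).

1. *Every nonzero face $F$ of $P_{X,2d}$ is closed, pointed and semialgebraic, with $\delta(F)\le n$.*
2. *For every $X$ there is a cone $C$ with $\delta(C)=n$ that is not a face of $P_{X,2d}$ for any $d$.*
3. *If $X$ is a projectively normal curve of genus $g$, no face of $P_{X,2d}$ of dimension at least $g+2$ is polyhedral.*

For $n\ge2$, this leaves undecided only the cones with $\delta(C)=n$. Some of them are faces and some are not, and we do not classify them. Our proof gives no explicit bound on the degree in Theorem 1.

The classical case of the projective plane reads as follows.

**Theorem 3** (see Corollary 6.1.1 and Proposition 3.2.1). *Each of the following cones is an exposed face of the cone of nonnegative ternary forms in every sufficiently large degree:*

1. *any pointed polyhedral cone;*
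2. *the cone over any compact convex semialgebraic subset of the plane;*
3. *the cone $P_{Y,2k}$, for any smooth real projective curve $Y$ and any $k$.*

*The cone over the round three-dimensional ball is not a face in any degree.*

Thus the face lattices of ternary forms contain those of all the cones considered in [BBS], in every genus, and those of all polytopes. By the universality theorems of Mnëv and Richter-Gebert [Mnë, RZ], deciding which finite lattices occur is as hard as the existential theory of the reals.

Earlier work on faces in dimension at least two concerns small degrees, local cones or dimension counts. Ternary quartics and cones of locally nonnegative forms are treated in [Kun, Schu], and extreme ternary sextics in [KS]. The dimensions of the faces $F_\Gamma$ are studied in [BIK] by means of symbolic squares of ideals. On the side of curves, the genus one theory of [BBS] was extended to singular and reducible curves in [KZ]. Theorem 1 is a statement in the spirit of Vakil's Murphy's law [Vak], and [AP, RT] prove results on prescribed faces for other classes of convex sets. We know of no earlier result that realizes arbitrary polytopes as faces of nonnegative cones in a fixed number of variables.

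For the moment problem we obtain the following.

**Theorem 4** (see Corollary 6.2.1). *Let $\Omega\subset\mathbb R^n$ be compact with nonempty interior, where $n\ge 2$. Let $K$ be a closed pointed semialgebraic cone whose extreme rays form a set of dimension at most $n-1$. In every large even degree, the moment cone of $\Omega$ has a tangent cone that is isomorphic to the product of $K$ with a vector space.*

The proof of Theorem 1 has two parts. In Section 4 we realize $C$ as a linear section of a nonnegative cone. In Section 5 we turn the section into a face. The difficulty is that a face is cut out by conditions at real points only, while a linear section is cut out by arbitrary linear conditions.

We first introduce auxiliary variables, so that the section becomes the space of quadrics on $X\times\mathbb P^r$ that satisfy finitely many vanishing conditions at real points. We then eliminate these variables with $r$ linear equations of rapidly increasing degrees in $x\in X$. This creates a base locus of codimension two, and we arrange for its real points to force all the others. For $n\ge3$ this follows from irreducibility.

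For $n=2$ it is a Cayley–Bacharach phenomenon. The use of such relations to build nonnegative forms goes back to Hilbert [Hil], and our version is related to the vector bundle theorems of [GH, EL]. We combine it with Harris's monodromy argument [Harr].

## 2. Preliminaries and notations

### 2.1. Real algebraic varieties

We use [Hart] for algebraic geometry and [BCR] for semialgebraic geometry. Throughout, $X\subset\mathbb P^N$ is a smooth irreducible projective variety of dimension $n$, defined over $\mathbb R$, with $X(\mathbb R)\neq\emptyset$. Then $X(\mathbb R)$ is a compact $n$-manifold, and each of its nonempty open subsets is Zariski dense in $X$.

We write $R_k$ for the real sections of $\mathcal O_X(k)$ and call them forms of degree $k$. They are the restrictions of homogeneous polynomials if $k$ is large or if $X$ is projectively normal.

Put $\rho=x_0^2+\dots+x_N^2$. For even $k$ we identify $q\in R_k$ with the function $q/\rho^{k/2}$ on $X(\mathbb R)$. By the Weierstrass theorem, every smooth function on $X(\mathbb R)$ can be approximated in the $C^2$ topology by forms of any sufficiently large even degree. After a small correction, the approximation has the same $1$-jets at finitely many given points.

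An element of a real affine space is *general* if it avoids a proper algebraic subset. General elements exist in every nonempty open set. We use Bertini's theorem in the following form. Suppose that an affine space of sections of a vector bundle on a smooth variety evaluates onto every fibre. Then the zero scheme of a general member is smooth of the expected codimension, and it meets any given subvariety properly.

### 2.2. Convex geometry

Let $C\neq\{0\}$ be a closed pointed semialgebraic cone. We take its dual $C^\vee$ inside the dual space of the span of $C$. Then $C^\vee$ is closed, pointed, semialgebraic and full-dimensional, and $(C^\vee)^\vee=C$. The number $\delta(C)$ is the dimension of the closure $S$ of the set of extreme points of a compact base of $C^\vee$. We have $C^\vee=\operatorname{cone}(S)$.

### 2.3. Nonnegative forms and moment cones

For $\Omega\subset X(\mathbb R)$, let $P_{\Omega,2d}\subset R_{2d}$ be the cone of forms that are nonnegative on $\Omega$, and put $P_{X,2d}=P_{X(\mathbb R),2d}$. If $\Omega$ is closed, the dual of $P_{\Omega,2d}$ is the *moment cone* $\mathcal M_{\Omega,2d}=\operatorname{cone}(\mathrm{ev}_x: x\in\Omega)$.

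A form is *singular* at a point if it vanishes there together with its differential. A form that is nonnegative on an open set is singular at each of its zeroes in that set.

## 3. Cones that are not faces

### 3.1. The dual of a face

**Lemma 3.1.1.** *Let $F$ be a nonzero face of $P_{X,2d}$. Let $q_0,\dots,q_m$ be a basis of its span, with $q_0$ in the relative interior of $F$. Let $S$ be the closure of the image of*
$$\{x\in X(\mathbb R): q_0(x)\ne0\}\longrightarrow\mathbb R^{m+1},\qquad x\longmapsto(1,q_1/q_0,\dots,q_m/q_0).$$
*Then $S$ is compact and $F^\vee=\operatorname{cone}(S)$. In particular, $F$ is closed, pointed and semialgebraic, and $\delta(F)\le n$.*

*Proof.* The forms $q_0\pm\varepsilon q_i$ are nonnegative for small $\varepsilon>0$, so $S$ is bounded. A face is the intersection of the cone with its own span. Since $\{q_0\ne0\}$ is dense in $X(\mathbb R)$, it follows that $F$ consists of the linear functionals that are nonnegative on $S$. Hence $F^\vee=\operatorname{cone}(S)$. Its extreme rays are spanned by points of $S$, and $\dim S\le n$. ∎

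**Proposition 3.1.2.** *For large $j$, the dual of the cone*
$$K_j=\big\{t\in\mathbb R^{n+2}: t_0\ge(t_1^{2j}+\dots+t_{n+1}^{2j})^{1/2j}\big\}$$
*has $\delta=n$ and is not a face of $P_{X,2d}$ for any $d$.*

*Proof.* All boundary rays of $K_j$ are extreme. They are Zariski dense in a smooth hypersurface $T\subset\mathbb P^{n+1}$ of degree $2j$. If $K_j^\vee$ is a face, Lemma 3.1.1 gives a rational map $X\dashrightarrow\mathbb P^{n+1}$ whose closed image contains $T$, and therefore equals $T$. Pulling back regular $n$-forms gives
$$h^0(X,\omega_X)\ge h^0(T,\omega_T)=\binom{2j-1}{n+1},$$
which fails for large $j$. ∎

### 3.2. The ball

By stereographic projection, the Lorentz cone $L=\{\lambda\in\mathbb R^4:\lambda_0\ge|(\lambda_1,\lambda_2,\lambda_3)|\}$ is a linear section of $P_{\mathbb P^2,2}$. It shows that sections and faces are different matters.

**Proposition 3.2.1.** *The cone $L$ is not a face of $P_{\mathbb P^2,2d}$ for any $d$.*

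*Proof.* Suppose that $\{\sum\lambda_iq_i:\lambda\in L\}$ is a face, with $q_0,\dots,q_3$ linearly independent. As in the previous proof, $q_0^2=q_1^2+q_2^2+q_3^2$. So the Hermitian matrix
$$\begin{pmatrix}q_0+q_3&q_1+iq_2\\ q_1-iq_2&q_0-q_3\end{pmatrix}$$
has rank one. By unique factorization it equals $h\,w\bar w^{\mathsf T}$, where $w=(a,b)^{\mathsf T}$ is a vector of complex forms and $h$ is a nonnegative real form.

The form $q_0+q_3=h(\operatorname{Re}a)^2+h(\operatorname{Im}a)^2$ spans an extreme ray of the face, hence of $P_{\mathbb P^2,2d}$. Therefore $a$ is a complex multiple of a real form. The same holds for $b$, and so for $q_1+iq_2=ha\bar b$. This makes $q_1$ and $q_2$ linearly dependent, a contradiction. ∎

### 3.3. Curves

**Proposition 3.3.1.** *Let $X$ be a projectively normal curve of genus $g$. A face $F$ of $P_{X,2d}$ with $\dim F\ge g+2$ is not polyhedral.*

*Proof.* Use the notation of Lemma 3.1.1, and let $\Lambda$ be the nonreal part of the divisor of $q_0$. By [BBS, Theorem 3.2.5 and Lemma 3.3.1], the functions $q_i/q_0$ form a basis of the Riemann–Roch space of $\Lambda$. As this space has dimension at least $g+2$, the divisor $\Lambda$ is nonspecial of degree at least $2g+1$. So it is very ample, and $S$ is a smoothly embedded closed curve.

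If $\operatorname{conv}(S)$ were a polytope, each of its vertices would lie on $S$. But a smooth parametrized curve inside a polytope has zero velocity when it passes through a vertex. ∎

## 4. Linear sections of the nonnegative cone

From now on, $n\ge2$ and $U\subset X(\mathbb R)$ is a nonempty open set. We fix a closed pointed semialgebraic cone $C$ of dimension $m+1$ with $\delta(C)\le n-1$, and we put $K=C^\vee\subset\mathbb R^{m+1}$.

### 4.1. Affine space

We first map $\mathbb R^n$ into $K$ in such a way that a hypersurface already reaches all the extreme rays, up to closure. The proof is in Appendix A.

**Lemma 4.1.1.** *There are a polynomial map $\varphi\colon\mathbb R^n\to K$ and a bounded set $M\subset\mathbb R^n$, which is a finite union of semialgebraic submanifolds of dimension $n-1$, such that $\operatorname{cone}(\varphi(M))$ is dense in $K$.*

### 4.2. Projective varieties

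**Proposition 4.2.1.** *There are an even integer $e$, a form $\gamma\in R_e$ and a vector $f\in R_{2e}^{m+1}$ with the following properties. Let $Z$ be the divisor of $\gamma$, and let $Z^\circ=\{x\in U:\gamma(x)=0,\ d\gamma(x)\ne0\}$.*

1. *The divisor $Z$ is reduced, and each of its irreducible components meets $Z^\circ$.*
2. *We have $f(x)\in K$ for all $x\in X(\mathbb R)$.*
3. *The cone generated by $f(Z^\circ)$ is dense in $K$.*

*Proof.* Choose $\tau\in R_2^n$ giving local coordinates at a point of $U$. After an affine change of $\mathbb R^n$, we may assume that $\tau$ maps a semialgebraic open set $U'\subset U$ diffeomorphically onto a neighbourhood of $M$. Put $M'=U'\cap\tau^{-1}(M)$. Its Zariski closure $Z_0$ is a reduced divisor defined over $\mathbb R$.

For large even $e$, the bundle $\mathcal O_X(e)(-Z_0)$ is very ample. A general real section of it through a fixed point of $U\setminus Z_0$ defines a smooth irreducible divisor $Z_1$, because $n\ge2$. Let $\gamma$ be the equation of $Z=Z_0+Z_1$, and let $f=\varphi\circ\tau$. This is a vector of forms of degree $2e$ once $e\ge\deg\varphi$.

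The singular locus of $Z$ has dimension less than $n-1$, so $M'\cap Z^\circ$ is dense in $M'$. The three properties follow. ∎

The set $Z^\circ$ is a manifold of dimension $n-1\ge1$, and each of its nonempty open subsets is Zariski dense in some component of $Z$. We will use two consequences.

- A form that vanishes at all but finitely many points of $Z^\circ$ is divisible by $\gamma$.
- A form that vanishes identically on no component of $Z$ is nonzero on a dense subset of $Z^\circ$.

## 5. From linear sections to faces

### 5.1. A system of quadrics

Choose a basis $\mathbf e_0,\dots,\mathbf e_m$ of $\mathbb R^{m+1}$ in the interior of $K$, and write all vectors in this basis. Put $r=m+3$. On $\mathbb P^r$ we use the coordinates
$$\xi=(v,\eta),\qquad v=(v_1,v_2),\qquad \eta=(u,y_1,\dots,y_m,z).$$
Define
$$Q(\xi)=\big(|v|^2-z^2,\ y_1^2-z^2,\ \dots,\ y_m^2-z^2\big),\qquad W(x,\xi)=f(x)\,u^2+\gamma(x)^2\,Q(\xi).$$
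The components $W_0,\dots,W_m$ of $W$ lie in $\mathcal V=R_{2e}\otimes\mathbb R[\xi]_2$, the space of real sections of $\mathcal O(2e,2)$ on $X\times\mathbb P^r$.

We consider two kinds of real zeroes $(x,v,\eta)$ of $W$, both normalized by $|v|=1$.

- **Type I:** $x\in U$, $\gamma(x)\neq0$, $W(x,v,\eta)=0$, and $y_1,\dots,y_m,z$ are nonzero.
- **Type II:** $x\in Z^\circ$ and $u=z=0$.

**Lemma 5.1.1.** *There are finitely many points $p_j=(x_j,v^{j},\eta^{j})$ of types I and II, with distinct $x_j$, such that the following holds.*

1. *If $G\in\mathcal V$ vanishes at the $p_j$ of type I, then*
$$G=\sum_{i=0}^m c_iQ_i+c\,u^2,\qquad\text{with } c_i,c\in R_{2e}\ \text{ and }\ \gamma^2c=\sum_i c_if_i. \tag{1}$$
2. *If $c_0,\dots,c_m$ all lie in $R_e$ or all lie in $R_{2e}$, and $\sum_ic_iQ_i$ vanishes at the $p_j$ of type II, then $\gamma$ divides every $c_i$.*

*Proof.* Suppose that $G$ vanishes at all points of type I over the complement of a finite subset of $U$. Fix $x$ in this complement with $\gamma(x)\ne0$. The equations $W_i(x,\xi)=0$ are linear in the squares of the coordinates. Taking $z$ large gives real solutions with no zero coordinate, and each of these is a multiple of a point of type I.

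The signs of the coordinates of such a solution can be changed independently, so $G(x,\cdot)$ has no mixed terms. It is therefore a linear form in the squares that vanishes on an open subset of the solution space. Hence it is a linear combination of the $W_i(x,\cdot)$. Let $c_0,c_1,\dots,c_m$ be the coefficients of $v_1^2,y_1^2,\dots,y_m^2$ in $G$. Then $\gamma^2G=\sum c_iW_i$ holds at these $x$, and so identically. This gives (1).

Consequently, if $G$ is not of the form (1), it is nonzero at a point of type I over the complement of any given finite set. We choose such points one after the other. Each choice lowers the dimension of the space of $G$ that vanish at the chosen points, so the process stops.

At points of type II over a fixed $x$ we have $Q=\mathbf e_0+\sum y_i^2\mathbf e_i$, and these vectors span $\mathbb R^{m+1}$. If some $c_i$ is not divisible by $\gamma$, it is nonzero at infinitely many points of $Z^\circ$. So the same process gives the second statement. ∎

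We call the points $p_j$, and also the points $x_j$, *marked*.

### 5.2. A bundle of lines

The next step is to find a family of real lines over $X(\mathbb R)$ that passes through the marked points and is mapped into $K$ by $W$. The family must keep this property under algebraic approximation.

**Lemma 5.2.1.** *There is a smooth map $A\colon X(\mathbb R)\to\operatorname{Hom}(\mathbb R^2,\mathbb R^{m+2})$ with $A(x_j)v^j=\eta^j$ for all $j$ and with the following property. If a smooth map $A'$ is sufficiently $C^2$-close to $A$ and has the same $1$-jets at the marked points, then*
$$W\big(x,v,A'(x)v\big)\in K\qquad\text{for all }x\in X(\mathbb R),\ v\in\mathbb R^2.$$

*Proof.* Choose small disjoint closed balls $N_j$ around the $x_j$. Let $\chi_j$ be a smooth function with values in $[0,1]$ and support in the interior of $N_j$. We require that $\chi_j$ equals $1$ only at $x_j$ and has a nondegenerate maximum there.

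If $p_j$ has type II, let $\eta^j(x)=\eta^j$ be constant. If $p_j$ has type I, we may assume that $\gamma\ne0$ on $N_j$. Keeping $u$ fixed and solving for $z$ and the $y_i$, we extend $\eta^j$ to a smooth map on $N_j$ with $W(x,v^j,\eta^j(x))=0$. Now set
$$A(x)v=\sum_j\chi_j(x)\,\langle v,v^j\rangle\,\eta^j(x).$$
By homogeneity, it suffices to treat $|v|=1$.

Outside the interiors of the balls of type I, the vector $A(x)v$ has $z=0$. So $Q(v,A(x)v)=\mathbf e_0+\sum y_i^2\mathbf e_i$ lies in the interior of $K$. By compactness the same holds for $A'$. Since $f$ takes values in $K$, we get $W=fu^2+\gamma^2Q\in K$ there.

On a ball of type I, put $t=\chi_j(x)\langle v,v^j\rangle$. We have $W(x,v,\eta)=\gamma^2\mathbf e_0+W(x,0,\eta)$, and so $W(x,0,\eta^j(x))=-\gamma^2\mathbf e_0$. Therefore
$$W\big(x,v,A(x)v\big)=\gamma(x)^2(1-t^2)\,\mathbf e_0 .$$
Let $\Delta$ be the distance from $(x,v)$ to the two points $(x_j,\pm v^j)$. The coefficient of $\mathbf e_0$ is at least a fixed positive multiple of $\Delta^2$. Replacing $A$ by $A'$ changes the left side by a $C^2$-small function that vanishes to second order at these two points. The change thus has norm at most $\varepsilon\Delta^2$, with $\varepsilon$ as small as we like. Since $\mathbf e_0$ is interior to $K$, the value stays in $K$. ∎

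A *row* of degree $k$ is a section of $\mathcal O(k,1)$ on $X\times\mathbb P^r$, that is, a linear form in $\xi$ whose coefficients are forms of degree $k$. Given rows $a_1,a_2,\dots$, we write:

- $Y_i=\{a_1=\dots=a_i=0\}\subset X\times\mathbb P^r$, with $Y_0=X\times\mathbb P^r$;
- $D_i\subset X$ for the locus where $a_1,\dots,a_i$ are linearly dependent;
- $\mathcal E_i$ for the cokernel of the map $\bigoplus_{l\le i}\mathcal O_X(-k_l)\to\mathcal O_X^{r+1}$ given by the rows, where $k_l$ is the degree of $a_l$.

We also fix one unmarked *test point* on each component of $Z$.

**Proposition 5.2.2.** *There are real rows $a_1,\dots,a_{r-1}$ with the following properties.*

1. *At every $x\in X(\mathbb R)$, their common kernel is $\{(v,A'(x)v):v\in\mathbb R^2\}$, for a map $A'$ as in Lemma 5.2.1.*
2. *The variety $Y_{r-1}$ is smooth of dimension $n+1$. The locus $D_{r-1}$ has codimension at least three, and its preimage in $Y_{r-1}$ has codimension at least two.*
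3. *The restriction $\mathcal V\otimes\mathbb C\to H^0(Y_{r-1},\mathcal O(2e,2))$ is surjective, and $H^1(Y_{r-1},\mathcal O(-k,1))=0$ for large $k$.*
4. *At each test point, the linear forms $u,a_1,\dots,a_{r-1}$ are independent.*

*Proof.* The vector $\eta-A(x)v$ has $m+2=r-1$ entries, each a linear form in $\xi$ with smooth coefficients. We choose the rows one after the other. The degree $k_i$ is even and large in terms of the earlier choices. The row $a_i$ is $C^2$-close to the $i$-th entry, and it is general in the affine space of rows with the same $1$-jets as this entry at the marked points.

The matrix of coefficients of $\eta$ is then close to the identity on $X(\mathbb R)$. Solving for $\eta$ gives (1). In particular, no $D_i$ contains a marked point, and $Y_i$ is a projective bundle over a neighbourhood of these points.

At every unmarked complex point, the value of $a_i$ can be prescribed arbitrarily. This gives (4), and Bertini's theorem shows that $Y_i$ is smooth of dimension $n+r-i$. It also shows that $D_i\setminus D_{i-1}$ has codimension at least $r+2-i\ge3$.

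The fibres of $Y_i$ over $D_i\setminus D_{i-1}$ have dimension $r-i+1$. So the preimage of this set has dimension at most $n-1\le\dim Y_i-2$. The preimage of $D_{i-1}$ in $Y_{i-1}$ is cut properly by $a_i$. By induction, the preimage of $D_i$ has codimension at least two in $Y_i$. This proves (2).

For (3), resolve $\mathcal O_{Y_i}(0,1)$ by the Koszul complex, where $i\le r-1$. Its terms have degrees between $2-r$ and $1$ in $\xi$, so they have no higher direct images on $X$. Only the two terms of degrees $0$ and $1$ have nonzero direct image. Hence
$$H^1\big(Y_i,\mathcal O(-k,1)\big)=H^1\big(X,\mathcal E_i(-k)\big).$$

This group vanishes for large $k$. If $n\ge3$, this follows from the presentation of $\mathcal E_i$ and the vanishing of $H^1$ and $H^2$ of $\mathcal O_X(-k)$. If $n=2$, then $D_i$ is empty and $\mathcal E_i$ is locally free, so it follows from Serre duality and Serre vanishing. Taking $k_i$ large, the exact sequence
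$$0\to\mathcal O_{Y_{i-1}}(2e-k_i,1)\to\mathcal O_{Y_{i-1}}(2e,2)\to\mathcal O_{Y_i}(2e,2)\to0 \tag{2}$$
shows that sections of $\mathcal O(2e,2)$ lift at each step. ∎

### 5.3. The last equation

Put $X^\circ=X\setminus D_{r-1}$ and $\mathcal E=\mathcal E_{r-1}|_{X^\circ}$. This is a vector bundle of rank two, and $Y_{r-1}$ is the associated $\mathbb P^1$-bundle over $X^\circ$. If $n=2$, then $X^\circ=X$.

Let $\mathcal S_k$ be the space of rows of degree $k$ that vanish at all the marked points $p_j$. A row $a\in\mathcal S_k$ induces a section $s_a$ of $\mathcal E(k)$. We denote its zero scheme by $B_a\subset X^\circ$. The following lemma says that the real points of $B_a$ can be made to control the others. It is proved in Appendix A.

**Lemma 5.3.1.** *For every large $k$, there is a nonempty open set of real rows in $\mathcal S_k$ whose general member $a$ has the following properties. The scheme $B_a$ is smooth of pure codimension two and contains no marked point. Moreover:*

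1. *if $n\ge3$, then $B_a$ is irreducible and meets $U$;*
2. *if $n=2$, then $B_a=\Gamma_0\sqcup B'$, with $\Gamma_0\subset U$ and*
$$H^1\big(X,\mathcal E^\vee\otimes\omega_X(k-2e)\otimes\mathcal I_{B'}^2\big)=0.$$

Fix such a general row $a_r=a$, and write $s=s_a$ and $B=B_a$. Let $\Psi$ be the vector of signed maximal minors of the $r\times(r+1)$ matrix with rows $a_1,\dots,a_r$. Its entries are forms of degree $\kappa=k_1+\dots+k_{r-1}+k$, and $\Psi(x)$ lies in the kernel of all the rows at $x$. We denote its $u$-entry by $\Psi_u$. The following properties hold.

- **(P1)** For all $x\in X(\mathbb R)$ we have $W(x,\Psi(x))\in K$, by Proposition 5.2.2(1).
- **(P2)** The vector $\Psi(x_j)$ is a nonzero multiple of $(v^j,\eta^j)$. Indeed, $x_j\notin B$, so the kernel at $x_j$ is a line, and it contains $(v^j,\eta^j)$.
- **(P3)** The form $\Psi_u$ vanishes identically on no component of $Z$. Indeed, $u,a_1,\dots,a_r$ are independent at the test points.

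Put $d=e+\kappa$.

**Proposition 5.3.2.** *There is a finite set $\Gamma_0\subset B\cap U$ such that every form $q\in R_{2d}$ that is singular at the points of $\Gamma_0$ can be written as*
$$q(x)=G\big(x,\Psi(x)\big)\qquad\text{with } G\in\mathcal V.$$

*Proof.* It is enough to find $G$ with complex coefficients, since we can then take its real part.

*Case $n\ge3$.* The variety $B$ is smooth and irreducible and has a real point in $U$. So $B\cap U$ is Zariski dense in $B$. As $R_{2d}$ has finite dimension, there is a finite set $\Gamma_0\subset B\cap U$ such that every form singular at $\Gamma_0$ is singular along $B$. Such a form $q$ lies in $\mathcal I_B^2$.

By Bertini's theorem, $Y_r$ is smooth of dimension $n$, and the preimage of $D_{r-1}$ in $Y_r$ has codimension at least two. Here smoothness over the marked points follows from (P2). Over $X^\circ\setminus B$, the variety $Y_r$ is the graph of $\Psi$. On this graph, $q$ defines a section of $\mathcal O(2e,2)$, namely the one whose value at $\xi=\Psi(x)$ is $q(x)$.

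This section is regular over $B$ as well. To see this, write $s=(s_1,s_2)$ in a local frame of $\mathcal E$, and let $(t_1,t_2)$ be the corresponding fibre coordinates. Then $Y_r$ is given by $s_1t_1+s_2t_2=0$, and $\Psi$ is the point $(t_1,t_2)=(s_2,-s_1)$, up to a unit. An element of $(s_1,s_2)^2$ is the value at this point of a quadratic form in $(t_1,t_2)$ with regular coefficients.

Since $Y_r$ is smooth, the section extends across the remaining locus of codimension at least two. For large $k$ it lifts to $\mathcal V\otimes\mathbb C$, by (2) with $i=r$ and by Proposition 5.2.2(3).

*Case $n=2$.* Take $\Gamma_0$ and $B'$ as in Lemma 5.3.1. Let $X'\to X$ be the blow-up of $B'$, with exceptional divisor $E$. We omit pullbacks from the notation. The zeroes of $s$ are simple, so $s$ induces a section of $\mathcal E(k)(-E)$ on $X'$ whose zero scheme is exactly $\Gamma_0$. Its Koszul complex is
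$$0\to\mathcal O(-k)(E)\to\mathcal E\to\mathcal I_{\Gamma_0}(\kappa)(-E)\to0 .$$
We take the symmetric square and twist by $\mathcal O(2e)(2E)$. This gives the exact sequence
$$0\to\mathcal E(2e-k)(3E)\to(\operatorname{Sym}^2\mathcal E)(2e)(2E)\to\mathcal I_{\Gamma_0}^2(2d)\to0 .$$

Since $\omega_{X'}=\omega_X(E)$, the first cohomology of the left term is Serre dual to
$$H^1\big(X',\mathcal E^\vee\otimes\omega_X(k-2e)(-2E)\big)=H^1\big(X,\mathcal E^\vee\otimes\omega_X(k-2e)\otimes\mathcal I_{B'}^2\big)=0.$$
Hence every $q$ singular at $\Gamma_0$ is the image of a section of the middle term. This section is regular on $X\setminus B'$, so it extends to an element of
$$H^0\big(X,(\operatorname{Sym}^2\mathcal E)(2e)\big)=H^0\big(Y_{r-1},\mathcal O(2e,2)\big).$$
By Proposition 5.2.2(3), this element lifts to some $G\in\mathcal V\otimes\mathbb C$. The composite $\mathcal O^{r+1}\to\mathcal E\to\mathcal O(\kappa)$ is given by the maximal minors, so $q=G(x,\Psi(x))$. ∎

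### 5.4. The universality theorem

We can now prove Theorem 1, in a slightly stronger form.

**Theorem 5.4.1.** *Let $n\ge2$, let $U\subset X(\mathbb R)$ be nonempty and open, and let $C$ be a closed pointed semialgebraic cone with $\delta(C)\le n-1$. For every sufficiently large $d$ there is a finite set $\Gamma\subset U$ such that*
$$\{q\in P_{U,2d}:q|_\Gamma=0\}=\{q\in P_{X,2d}:q|_\Gamma=0\}\cong C.$$

*Proof.* The degree $k$ of the last row is an arbitrary large integer, so $d=e+\kappa$ takes all large values. Let $\Gamma$ be the union of $\Gamma_0$ and the marked points $x_j$. For a linear functional $\lambda$ on $\mathbb R^{m+1}$, put
$$q_\lambda(x)=\big\langle\lambda,W(x,\Psi(x))\big\rangle\in R_{2d}.$$
This form vanishes on $\Gamma_0$, because $\Psi$ does. It vanishes at the marked points by (P2).

If $\lambda\in C=K^\vee$, then $q_\lambda$ is nonnegative on $X(\mathbb R)$ by (P1). Conversely, suppose that $q_\lambda$ is nonnegative on $U$. On $Z^\circ$ we have $q_\lambda=\langle\lambda,f\rangle\Psi_u^2$. By (P3), it follows that $\langle\lambda,f\rangle\ge0$ on a dense subset of $Z^\circ$, and hence on all of $Z^\circ$. Proposition 4.2.1(3) then gives $\lambda\in C$. In particular, $q_\lambda=0$ implies $\pm\lambda\in C$, so the map $\lambda\mapsto q_\lambda$ is injective.

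It remains to show that every $q\in P_{U,2d}$ vanishing on $\Gamma$ is of the form $q_\lambda$. Such a form is singular at each point of $\Gamma$. By Proposition 5.3.2, we have $q=G(x,\Psi(x))$ for some $G\in\mathcal V$. By (P2), $G$ vanishes at all the points $p_j$.

Lemma 5.1.1(1) shows that $G$ has the form (1). Since $u=0$ at points of type II, Lemma 5.1.1(2) gives $c_i=\gamma c_i'$ with $c_i'\in R_e$. Thus
$$q=\gamma\sum_ic_i'\,Q_i(\Psi)+c\,\Psi_u^2 .$$
At a marked point $x_j$ of type II, both $\gamma$ and $\Psi_u$ vanish. Therefore
$$0=dq(x_j)=\Big(\sum_ic_i'(x_j)\,Q_i\big(\Psi(x_j)\big)\Big)\,d\gamma(x_j),$$
and $d\gamma(x_j)\neq0$. A second application of Lemma 5.1.1(2) gives $c_i'=\lambda_i\gamma$ with $\lambda_i\in\mathbb R$. By (1) we then have $c=\sum\lambda_if_i$. So $G=\sum\lambda_iW_i$ and $q=q_\lambda$. ∎

## 6. Applications

### 6.1. Face lattices and extreme rays

**Corollary 6.1.1.** *Let $n\ge2$. Each of the following cones is an exposed face of $P_{X,2d}$ for all large $d$:*

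1. *any pointed polyhedral cone;*
2. *any closed pointed semialgebraic cone of dimension at most $n+1$;*
3. *the cone $P_{Y,2k}$, where $Y$ is a smooth irreducible real projective variety with a real point and $\dim Y\le n-1$.*

*Proof.* In each case $\delta\le n-1$. For the third case, this follows from Lemma 3.1.1. ∎

By Proposition 3.1.2, the bound $n+1$ in the second case is optimal on every $X$.

**Corollary 6.1.2.** *Let $n\ge2$.*

1. *A finite lattice is the face lattice of some face of some $P_{X,2d}$ if and only if it is the face lattice of a polytope. Recognizing these lattices is polynomial-time equivalent to the existential theory of the reals.*
2. *The least $t$ such that every form in $P_{X,2d}$ is a sum of $t$ extreme forms tends to infinity with $d$.*

*Proof.* A closed pointed cone with finitely many faces is polyhedral. So the first statement follows from Corollary 6.1.1 and the corresponding theorem on the realizability of polytopes [Mnë, RZ].

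For the second, take a simplicial face of dimension $t$. Any decomposition of a relative interior point into extreme forms takes place inside this face, so it needs at least $t$ terms. ∎

The number in the second statement is the Carathéodory number of $P_{X,2d}$. It was studied in Hilbert's cases in [Nal].

### 6.2. Tangent cones of the moment cone

The tangent cone of a closed convex cone $\mathcal M$ at a point $\ell\in\mathcal M$ is the closure of $\mathcal M-\mathbb R_{\ge0}\ell$.

**Corollary 6.2.1.** *Let $n\ge2$, and let $\Omega\subset X(\mathbb R)$ be closed with nonempty interior. Let $K$ be a closed pointed semialgebraic cone whose extreme rays form a set of dimension at most $n-1$. For every large $d$, there is a finitely atomic measure on $\Omega$ at whose moment functional the tangent cone of $\mathcal M_{\Omega,2d}$ is isomorphic to $K\times\mathbb R^j$ for some $j$.*

*Proof.* Apply Theorem 5.4.1 to $C=K^\vee$ and to the interior $U$ of $\Omega$. Put $\ell=\sum_{x\in\Gamma}\mathrm{ev}_x$. The tangent cone at $\ell$ is the dual in $R_{2d}^*$ of $\{q\in P_{\Omega,2d}:\ell(q)=0\}$. This cone lies between the two equal cones of Theorem 5.4.1, so it is isomorphic to $C$. ∎

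Theorem 4 is the case $X=\mathbb P^n$ and $\Omega\subset\mathbb R^n$.

## Appendix A. Proofs of technical lemmas

### Proof of Lemma 4.1.1

Write $K=\operatorname{cone}(S)$, with $S$ compact and semialgebraic of dimension at most $n-1$.

*Step 1: rational parametrizations.* By the finiteness theorem [BCR, Theorem 2.7.2], $S$ is a finite union of sets of the form $\{g_1\ge0,\dots,g_t\ge0\}$. Such a set is a projection of the compact real algebraic set $\{w_1^2=g_1,\dots,w_t^2=g_t\}$, which has the same dimension.

We pass repeatedly to irreducible components and singular loci, and multiply by spheres where the dimension is too small. This gives finitely many compact irreducible real algebraic sets $V_i$ of dimension $n-1$, with linear maps $V_i\to S$. The images of their regular loci cover $S$.

A general linear projection maps $V_i$ birationally onto an irreducible hypersurface $\{g_i=0\}\subset\mathbb R^n$. After translations, we may assume that these hypersurfaces are distinct. Inverting the projections gives polynomials $h_i$, not divisible by $g_i$, and rational maps $\sigma_i\colon\mathbb R^n\dashrightarrow\mathbb R^{m+1}$ whose denominators are powers of $h_i$. They have the following properties.

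- The set $M_i=\{g_i=0,\ h_i\neq0\}$ is bounded.
- The map $\sigma_i$ sends $M_i$ into $S$.
- The union of the sets $\sigma_i(M_i)$ is dense in $S$.

These properties persist if we multiply $h_i$ by $|\nabla g_i|^2$ and by all $g_l$ with $l\neq i$, and we do so. Then $M_i$ is a manifold of dimension $n-1$.

*Step 2: extension to $\mathbb R^n$.* We fix $i$ and drop it from the notation. Consider the Newton map
$$x^*=x-\frac{g(x)\,\nabla g(x)}{|\nabla g(x)|^2},$$
and the polynomial $\tilde h(x)=h(x)\,|\nabla g(x)|^{2\deg h}\,h(x^*)$. The map $x\mapsto\sigma(x^*)$ is regular on $O=\{\tilde h\neq0\}$, and $O\cap\{g=0\}=M$.

Near a point of $M$ we have $g(x^*)=O(g(x)^2)$. So $x^*$ is within $O(g(x)^2)$ of $M$, and $\sigma(x^*)$ is within $O(g(x)^2)$ of $K$. Fix an interior point $\mathbf e$ of $K$. It follows that the semialgebraic function
$$\mu(x)=\min\{t\ge0:\ \sigma(x^*)+t\,g(x)^2\,\mathbf e\in K\}$$
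is finite and locally bounded on $O$.

The supremum of $\mu$ on the compact set $\{|x|^2+\tilde h^{-2}\le t\}$ is a semialgebraic function of $t$, so it grows at most polynomially. Hence $\mu\le\Lambda$, where $\Lambda=c\,(1+|x|^2+\tilde h^{-2})^\nu$ for suitable $c$ and $\nu$. For large $l$, the map
$$\varphi_i=\tilde h^{2l}\big(\sigma(x^*)+\Lambda g^2\,\mathbf e\big)$$
is polynomial and divisible by $\tilde h$. It takes values in $K$, and on $M_i$ it is a positive multiple of $\sigma_i$.

Since $g_{i'}$ divides $h_i$ for $i'\neq i$, the map $\varphi_i$ vanishes on all the other sets $M_{i'}$. So $\varphi=\sum_i\varphi_i$ and the union of the $M_i$ have the required properties. ∎

### Proof of Lemma 5.3.1

In this proof, $\mathcal S_k$ denotes the complex space of rows, unless we specify that a row is real. Let $X^\flat$ be $X^\circ$ with the marked points removed. For large $k$, the $2$-jets of $s_a$ at any two distinct points of $X^\flat$ can be prescribed arbitrarily as $a$ ranges over $\mathcal S_k$. Also, a general $s_a$ is nonzero at the marked points. So for general $a$, the scheme $B_a$ is smooth of pure codimension two and lies in $X^\flat$.

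Consider the incidence varieties
$$I_1=\{(a,x):x\in B_a\cap X^\flat\},\qquad I_2=\{(a,x,x'):x,x'\in B_a\cap X^\flat,\ x\ne x'\}.$$
They are vector bundles over $X^\flat$ and over the complement of the diagonal in $X^\flat\times X^\flat$, respectively. Hence both are smooth and irreducible.

**The case $n\ge3$.** The components of a general $B_a$ are disjoint and have positive dimension. Suppose that there were more than one. Then, over a dense open subset of $\mathcal S_k$, the variety $I_2$ would split into two nonempty open parts, according to whether $x$ and $x'$ lie on the same component. So a general $B_a$ is irreducible.

Choose a real row whose section vanishes transversally at an unmarked point of $U$. For all nearby real rows $a$, the scheme $B_a$ meets $U$. This proves (1).

**The case $n=2$.** Fix an integer $k_0$ and real rows $b_1,b_2\in\mathcal S_{k_0}$ whose sections are linearly independent on a small open set $U'\subset U$ that contains no marked point. Put $l=k-k_0$. For forms $\alpha,\beta$ of degree $l$, the row $\alpha b_1+\beta b_2$ lies in $\mathcal S_k$. Where the sections of $b_1$ and $b_2$ are independent, its section has the zero scheme $\{\alpha=\beta=0\}$.

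*Step 1: almost all zeroes can be real.* Let $H=\{h=0\}$ be a smooth real hyperplane section of $X$ through a point of $U'$, and let $g$ be its genus. Shrinking $U'$, we find a real linear form $h'$ with no zero on $U'$.

Choose $l\deg X-2g$ distinct points of $H\cap U'$. A line bundle of degree $2g$ on $H$ has no base points, and sections of $\mathcal O_H(l)$ lift to $X$ for large $l$. So there is a form $\beta\in R_l$ whose restriction to $H$ has a simple zero at each of these points. Let
$$\alpha=\prod_{i=1}^l(h+t_ih'),$$
where the $t_i$ are distinct small real numbers. Then $\alpha$ and $\beta$ have at least $l(l\deg X-2g)$ transversal common zeroes in $U'$.

Hence, for all real $a$ close to $\alpha b_1+\beta b_2$, the section $s_a$ has at least this many zeroes in $U$. A general $s_a$ has $c_2(\mathcal E(k))=k^2\deg X+O(k)$ zeroes in total. Thus
$$b=c_2(\mathcal E(k))-l(l\deg X-2g)=O(k),$$
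and we can write $B_a=\Gamma_0\sqcup B'$ with $\Gamma_0\subset U$ and $|B'|=b$.

Call a set $B'$ of $b$ points *good* if it satisfies the vanishing in (2). This is an open condition. It now suffices to prove that, for general $a$, every set of $b$ points of $B_a$ is good.

*Step 2: monodromy.* We follow the method of [Harr]. Let $\mathcal S^\circ\subset\mathcal S_k$ be the dense open set on which $B_a$ is finite, reduced and contained in $X^\flat$. Since $I_2$ is irreducible, the monodromy of the points of $B_a$ over $\mathcal S^\circ$ is doubly transitive.

Take a general row $a$ among those whose section vanishes on a fixed subscheme of length two supported at a point $x\in X^\flat$. By the interpolation property above, $B_a$ consists of this subscheme together with simple points of $X^\flat$. Near $(a,x)$, the smooth variety $I_1$ is a ramified double cover of $\mathcal S_k$. So the monodromy group contains a transposition, and it is therefore the full symmetric group. It follows that
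$$\mathcal T=\{(a,x_1,\dots,x_b):\ a\in\mathcal S^\circ,\ x_1,\dots,x_b\in B_a\text{ distinct}\}$$
is irreducible. It is also finite over $\mathcal S^\circ$.

*Step 3: a good configuration.* We may assume that $b>0$. Put $j=\lceil\sqrt b\,\rceil=O(\sqrt k)$. Let $\Lambda=\{\alpha_1=\beta_1=0\}$ be the intersection of two general forms of degree $j$. It consists of at least $b$ simple points of $X^\flat$, and the sections of $b_1,b_2$ are independent at each of them. We have the resolution
$$0\to\mathcal O(-3j)^{2}\to\mathcal O(-2j)^{3}\to\mathcal I_\Lambda^2\to0 .$$
Since $k-3j$ tends to infinity with $k$, Serre vanishing gives
$$H^1\big(X,\mathcal E^\vee\otimes\omega_X(k-2e)\otimes\mathcal I_\Lambda^2\big)=0$$
for large $k$. For $B'\subset\Lambda$, the quotient $\mathcal I_{B'}^2/\mathcal I_\Lambda^2$ has finite length. So every set of $b$ points of $\Lambda$ is good.

Let $h_1$ be a form of degree $l-j$ with no zero on $\Lambda$. The section of the row $h_1(\alpha_1b_1+\beta_1b_2)$ vanishes transversally at the points of $\Lambda$. A nearby row in $\mathcal S^\circ$ therefore has $b$ zeroes that form a good set.

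The points of $\mathcal T$ that are not good thus form a proper closed subset. By Step 2, its image in $\mathcal S^\circ$ is again a proper closed subset. For every $a$ outside this image, all sets of $b$ points of $B_a$ are good. This proves (2). ∎
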